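\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Preservation of superamalgamation by monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C52; 06F05; 06B23; 03G25}
\keywords{Superamalgamation; isotone operation; antitone operation; ordered monoid; equidivisibility; MacNeille completion}

\begin{abstract}
Lipparini proved that, under a completion hypothesis, a class of ordered structures keeps the superamalgamation property when operations from a certain list are added. For unary isotone operations we replace the list by a necessary and sufficient condition: a set of one-variable inequalities preserves superamalgamation if and only if the ordered monoid it presents is equidivisible and conical. The criterion extends to antitone operations for classes closed under direct squares. For elementary classes of lattice-ordered structures the completion hypothesis is superfluous.

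Lattices with an action of an ordered monoid have the amalgamation property exactly when the monoid is equidivisible. We settle Lipparini's problem on the laws $K^nx=K^mx$ and $KHx=HKx$ for isotone operations. For instance, $K^nx=Kx$ can always be added, while Boolean algebras with two commuting closure operations fail to have the amalgamation property.
\end{abstract}

\maketitle

\section{Introduction}

An old question of J\'onsson \cite{J1} is whether the amalgamation property (AP) can be recognized from the form of the axioms of a theory. Lipparini \cite[Theorem 4.1]{L1} gave a relative answer for ordered structures. Suppose that a class has the superamalgamation property and that its members have suitable completions. Then superamalgamation persists when one adds operations of certain kinds, among them isotone, antitone, isotone idempotent, closure and interior operations. The only relations allowed between distinct operations are comparisons of two operations of the same kind. At the end of \cite[Section 6]{L1} he asks whether one can allow laws $K^nx=K^mx$, or other relations between the operations, such as commutation.

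Such laws are known to be harmless when the amalgam can be built on the union of the given structures \cite{L0}, \cite[Section 7]{L1}, which is not possible for lattices or Boolean algebras. More recently, Lipparini \cite{L2} has treated additive operations, possibly extensive or idempotent, by means of a stronger hyperamalgamation property. Almeida, Bezhanishvili and Lemal \cite{ABL} prove superamalgamation for several varieties of modal lattices. De Domenico, Greco, Palmigiano and Tzimoulis \cite{DGPT} give proof-theoretical conditions sufficient for interpolation in lattice-based logics. In the negative direction, commutation is a familiar obstacle for additive operators on Boolean algebras \cite{C,MA}.

Here we determine exactly which one-variable inequalities between unary isotone operations can be added. Such inequalities present an ordered monoid $M$, and their models are the actions of $M$. We show that they preserve superamalgamation if and only if the following two conditions hold in $M$.
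\begin{itemize}
\item[(E)] If $st\le uv$, then there is $w$ such that either $s\le uw$ and $wt\le v$, or $sw\le u$ and $t\le wv$.
\item[(C)] If $1\le uv$, then $1\le u$ and $1\le v$; and dually.
\end{itemize}
When either condition fails, even AP is lost over some finitely axiomatizable class. The criterion also covers antitone operations, for classes closed under direct squares, and it needs no completions for elementary classes of lattice-ordered structures. See Theorem \ref{main}. Over the class of lattices, (E) alone is equivalent to AP and to superamalgamation. It is also equivalent to the statement that every action of $M$ on a poset extends to the MacNeille completion (Theorem \ref{lat}).

The operations in \cite[Theorem 4.1]{L1} which are not unary and isotone are covered, with more general axioms, by Proposition \ref{other}. Thus our results include that theorem. The specific laws in Lipparini's problem are dealt with in Corollary \ref{problem}.

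Section \ref{prel} contains the definitions. In Section \ref{ext} we extend actions from a poset to a larger one, and in Section \ref{pos} we deduce the positive results. The converses are proved in Section \ref{neg}. Section \ref{fur} discusses the hypotheses and what remains open.

\section{Preliminaries}\label{prel}

An \emph{ordered structure} is a model in the sense of \cite{H} with a distinguished partial order. Classes consist of structures of one type and are closed under isomorphism. A class has AP if any two embeddings $\mathbf C\to\mathbf A$, $\mathbf C\to\mathbf B$ can be completed within the class to a commutative square of embeddings.

Let $\mathbf C$ be a substructure of $\mathbf A$ and of $\mathbf B$, with $C=A\cap B$. A \emph{superamalgam} is a common extension of $\mathbf A$ and $\mathbf B$ in which any two comparable elements $a\in A$ and $b\in B$ have an element of $C$ between them. Every extension of a superamalgam is a superamalgam. We shall refer to the following properties of a class $\mathcal S$.
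\begin{itemize}
\item[(H1)] $\mathcal S$ has the \emph{superamalgamation property}: each triple as above in $\mathcal S$ has a superamalgam in $\mathcal S$.
\item[(H2)] Each $\mathbf F\in\mathcal S$ has an extension $\mathbf E\in\mathcal S$ in which all subsets of $F$ have joins and meets.
\item[(H2$'$)] $\mathcal S$ is the class of models of a first-order theory, and the order of each member is a lattice order.
\item[(H3)] If $\mathbf E\in\mathcal S$, then $\mathbf E^2\in\mathcal S$.
\end{itemize}
The hypotheses of \cite[Theorem 4.1]{L1} are (H1) and (H2). We regard $\mathbf E^2$ as an extension of $\mathbf E$ through the diagonal embedding.

The first part of the next theorem is due to J\'onsson \cite{J}. For both parts see \cite[Theorem 2.4, Corollary 4.3]{L1} and their proofs.

\begin{theorem}\label{known}
\begin{enumerate}
\item For a triple of posets as above, the set $A\cup B$, with the transitive closure of the two orders, is a superamalgam. For a triple of join semilattices it preserves the binary joins of $\mathbf A$ and $\mathbf B$, and dually. Hence, for a triple of lattices, its MacNeille completion is a superamalgam in the class of lattices.
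\item Lattices, Boolean algebras and Heyting algebras satisfy \textup{(H1)} and \textup{(H2)}.
\end{enumerate}
\end{theorem}

To treat isotone and antitone operations together, we consider monoids with a \emph{sign} homomorphism $\varepsilon$ to $\{1,-1\}$. Elements of sign $1$ are \emph{even}, the others are \emph{odd}. In any poset, $x\le^k y$ means $x\le y$ if $k$ is even, and $y\le x$ if $k$ is odd. A reader interested only in isotone operations can ignore all such superscripts.

\begin{definition}
A \emph{signed monoid} is a monoid $M$ with a sign and a partial order, such that comparable elements have the same sign and
\begin{equation}\label{compat}
m\le n\quad\text{implies}\quad mk\le nk\ \text{ and }\ km\le^k kn .
\end{equation}
An \emph{action} of $M$ on a poset is a monoid action such that $x\le y$ implies $mx\le^m my$, and $m\le n$ implies $mx\le nx$. We denote by $\mathcal S^M$ the class of members of $\mathcal S$ expanded by an action of $M$, with one unary operation for each element of $M$. The action need not respect any structure other than the order.
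\end{definition}

Take any set of unary operation symbols, each declared isotone or antitone. Call a word odd if it has an odd number of antitone letters. Let $\Sigma$ be a set of axioms $ux\le vx$, where $u,v$ are possibly empty words of the same parity; an identity counts as two inequalities. The least preorder on words which contains $\Sigma$ and satisfies \eqref{compat} yields a signed monoid, and the actions of this monoid are just the models of $\Sigma$. Thus all such expansions have the form $\mathcal S^M$. For words of opposite parity see Remark \ref{misc}(b).

\begin{definition}\label{ec}
A \emph{refinement} of an inequality $s\cdot t\le u\cdot v$ in $M$ is an element $w$ such that
\[
(s\le uw\ \text{ and }\ wt\le^u v)\qquad\text{or}\qquad(sw\le u\ \text{ and }\ t\le^s wv).
\]
We say that $M$ is \emph{equidivisible} if every such inequality has a refinement. We say that $M$ is \emph{conical} if $1\le uv$ implies $1\le u$ and $1\le v$, and $uv\le1$ implies $u\le1$ and $v\le1$.
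\end{definition}

Both properties are invariant under reversing the order. When the order is equality, equidivisibility is the classical notion \cite{Le,MS}; Levi's lemma says that free monoids are equidivisible.

\begin{examples}\label{exs}
(a) A refinement exists whenever $s$, $t$, $u$ or $v$ is $1$: take $w=u$, $v$, $s$ or $t$, respectively.

(b) A group ordered by equality is equidivisible, with $w=u^{-1}s$. It is conical only if it is trivial. By (a), a group with a new identity adjoined is equidivisible, and it is clearly conical.

(c) Suppose that all the symbols are isotone and each axiom has the form $K_1\cdots K_nx\le Kx$, with $n\ge0$ and a single symbol on the right. For words, $p\le q$ means that $q$ arises from $p$ by repeatedly replacing a left side by the corresponding right side. By induction, if $p\le uv$, then the word $p$ factors as $u'v'$ with $u'\le u$ and $v'\le v$. For $p=st$, Levi's lemma now gives a refinement. For $p$ empty we get $1\le u$ and $1\le v$. Finally, no replacement produces the empty word. So the monoid is equidivisible and conical.
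\end{examples}

\section{An extension lemma for actions}\label{ext}

We shall regard an antitone map as an isotone map between a poset and its dual. For this reason we prove the extension lemma in a many-sorted form.

An \emph{ordered category} is a small category with partially ordered hom-sets and with composition isotone in each argument. We write $1$ for every identity arrow; only parallel arrows can be comparable. An \emph{action} on a family of posets $(D_i)$, indexed by the objects, assigns an isotone map $D_i\to D_j$ to each arrow $i\to j$, preserving composition, identities and order. An ordered category is \emph{equidivisible}, respectively \emph{conical}, if it satisfies (E), respectively (C), from the introduction.

Lipparini \cite[Lemmas 2.2 and 3.1]{L1} extends an isotone idempotent operation by a fixed point argument. We apply the Knaster--Tarski method \cite{T} to all the arrows at once.

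\begin{lemma}\label{extension}
Let an equidivisible ordered category $\mathbb M$ act on $(D_i)$, and let each $D_i$ be a subposet of $E_i$. The action extends to $(E_i)$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item Each $E_i$ is the MacNeille completion of $D_i$.
\item $\mathbb M$ is conical, and every subset of $D_i$ has a join and a meet in $E_i$.
\item $\mathbb M$ is conical, and each $E_i$ is the union of an increasing sequence of subposets which contain $D_i$ and are complete lattices.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (c) follows by repeated use of (b), so assume (a) or (b). We omit the indices, and $d$ always ranges over $D$. Let $J$ be the set of joins, and $N$ the set of meets, in $E$ of subsets of $D$. Every subset of $J$ has a join in $E$, which lies in $J$. In case (a) we have $J=N=E$.

We divide the nonidentity arrows into \emph{low} and \emph{high} ones. In case (a) all of them are low. In case (b), $m$ is low if $m\le uv$ for some $u<1$ and some $v$, and $m$ is high otherwise. By (C), no identity satisfies the condition for being low. So in case (b) an arrow below a low arrow is low. Since arrows $<1$ are low, an arrow above a high arrow is high.

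Still in case (b), if $s\ne1$, then $st$ is low if and only if $s$ is low. The ``if'' part is clear. Conversely, let $st\le uv$ with $u<1$. By (E), either $s\le uw$, or $sw\le u\le1$ and then $s<1$ by (C). Either way $s$ is low.

A \emph{candidate} is a family $(g_m)$ of isotone maps between the appropriate posets $E_i$ such that $g_1$ is the identity, $g_md=md$, and $g_m$ takes values in $J$ for $m$ low and in $N$ for $m$ high. Every candidate satisfies
\begin{equation}\label{values}
\begin{aligned}
&\text{if $st\le m$ and $m$ is low, then $g_sg_t$ takes values in $J$;}\\
&\text{if $m\le uv$ and $m$ is high, then $g_ug_v$ takes values in $N$.}
\end{aligned}
\end{equation}
This is trivial in case (a), and follows from the last two paragraphs in case (b).

For $m$ low and $Y\subseteq J$, put $\sigma_mY=\bigvee Y$. For $m$ high and $Y\subseteq E$, let $\sigma_mY$ be the meet of the upper bounds of $Y$ in $D$. Thus $\sigma_mY$ is the least element of $J$, respectively of $N$, above $Y$. By \eqref{values}, for every candidate $g$ and $1\ne m\le uv$,
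\begin{equation}\label{bound}
\text{if $g_ug_vx$ is an upper bound of $Y$, then $\sigma_mY\le g_ug_vx$.}
\end{equation}
Call a candidate $g$ \emph{good} if $g_m\le g_ug_v$ whenever $m\le uv$.

\emph{Step 1: there is a good candidate.} Let $\ell_1$ be the identity. For $m\neq1$, let $\ell_mx=\sigma_mY$, where $Y$ consists of the elements $md$ with $d\le x$, together with $x$ if $1\le m$. This is defined, since in case (b) an arrow above $1$ is not low. Each $\ell_m$ is isotone, and for $x=d$ the set $Y$ has maximum $md$. So $\ell$ is a candidate.

Let $m\le uv$. For $d\le x$ we have $md\le uvd=\ell_u\ell_vd\le\ell_u\ell_vx$. If $1\le m$, then also $x\le\ell_u\ell_vx$. In case (a) this holds because $d\le md$ and $x$ is the join of the elements $d\le x$. In case (b) it holds because $1\le u$ and $1\le v$. This proves $\ell_m\le\ell_u\ell_v$ for $m=1$, and \eqref{bound} gives it for $m\ne1$.

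\emph{Step 2: there is a largest good candidate.} Let $h_1$ be the identity and, for $m\ne1$, put
\[
h_mx=\sigma_m\{\,g_mx\mid g\text{ a good candidate}\,\}.
\]
By Step 1, $h$ is a candidate. If $m\le uv$, then $g_m\le g_ug_v\le h_uh_v$ for every good $g$. Hence $h_m\le h_uh_v$, directly for $m=1$ and by \eqref{bound} otherwise.

\emph{Step 3: $h$ is an action.} Let $k_1$ be the identity and, for $m\ne1$, put
\[
k_mx=\sigma_m\{\,h_sh_tx\mid st\le m\,\}.
\]
This is defined by \eqref{values}. For $x=d$ the displayed set has maximum $md$, so $k$ is a candidate. We have
\begin{equation}\label{lax}
h_sh_t\le k_m\quad\text{whenever } st\le m;\qquad\text{in particular, } h_m\le k_m.
\end{equation}
Only $m=1$ needs an argument. In case (a), $h_sh_tx\le std\le d$ for all $d\ge x$, so $h_sh_tx\le x$. In case (b), $s\le1$ and $t\le1$, so $h_s$ and $h_t$ are below the identity because $h$ is good.

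We claim that $k$ is good. Let $st\le m\le uv$ and take $w$ as in (E). By goodness of $h$ and \eqref{lax},
\begin{align*}
h_sh_t&\le h_uh_wh_t\le h_uk_v\le k_uk_v&&\text{if $s\le uw$ and $wt\le v$,}\\
h_sh_t&\le h_sh_wh_v\le k_uh_v\le k_uk_v&&\text{if $sw\le u$ and $t\le wv$.}
\end{align*}
Thus $k_m\le k_uk_v$, by \eqref{bound} if $m\ne1$, and by taking $s=t=1$ if $m=1$.

Since $h$ is the largest good candidate, $h_sh_t\le k_{st}\le h_{st}\le h_sh_t$. Finally, $m\le n$ implies $h_m\le h_nh_1=h_n$.
\end{proof}

The next proof uses the familiar twisting of a poset with its dual, as in \cite{K}.

\begin{corollary}\label{signed}
Let an equidivisible signed monoid $M$ act on a subposet $D$ of $E$. Suppose that $M$, $D$, $E$ satisfy \textup{(a)}, \textup{(b)} or \textup{(c)} of Lemma \ref{extension}. Then the action extends to $E^2$. If $M$ has no odd element, it extends to $E$.
\end{corollary}

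\begin{proof}
The last statement is the lemma for a category with one object. In general, let $\mathbb M$ have objects $1$ and $-1$, and let the arrows $i\to j$ be the elements of $M$ of sign $ij$. Order them as in $M$ if $j=1$, and dually if $j=-1$. By \eqref{compat}, $\mathbb M$ is an ordered category. It acts on $D_1=D$ and $D_{-1}=D^{\mathrm{op}}$.

For inequalities between arrows with target $1$, conditions (E) and (C) are those of Definition \ref{ec}. The case of target $-1$ follows, since the conditions are self-dual and exchanging the objects is an order-reversing automorphism of $\mathbb M$. So the lemma extends the action to $(E,E^{\mathrm{op}})$.

Let $h^j_m\colon E\to E$ be the map assigned to the arrow $m$ with target $j$. With respect to the order of $E$, it is isotone or antitone according to the sign of $m$, and $m\le n$ in $M$ implies $h^j_m\le h^j_n$ for both values of $j$. For $x=(x_1,x_{-1})\in E^2$ put
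\[
(mx)_j=h_m^j(x_{\varepsilon(m)j}).
\]
This is an action of $M$, and $m(d,d)=(md,md)$ for $d\in D$.
\end{proof}

Case (c) is useful because of the following compactness argument.

\begin{lemma}\label{elem}
Every lattice-ordered structure $\mathbf F$ has an elementary extension which is the union of an increasing sequence of subposets, each containing $F$ and each a complete lattice.
\end{lemma}

\begin{proof}
Let $L$ be the MacNeille completion of $F$ and let $X\subseteq L$ be finite. Choose a finite nonempty $Y\subseteq F$ which includes $X\cap F$ and contains, for each pair $x\nleq x'$ in $X$, elements $f\le x$ and $g\ge x'$ with $f\nleq g$. For $x\in X$, let $\varphi(x)$ be the join in $F$ of $\bigwedge Y$ and of the elements of $Y$ below $x$. Then $\varphi$ is isotone and fixes $X\cap F$. It is an order-embedding, since $f\le\varphi(x)$ and $\varphi(x')\le g$ for $x,x',f,g$ as above.

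Hence the elementary diagram of $\mathbf F$ is consistent with the diagram of the poset $L$. So $F\subseteq L\subseteq F'$ for some elementary extension $\mathbf F'$. Iterate $\omega$ times and take the union of the resulting elementary chain.
\end{proof}

\section{Superamalgamation for structures with an action}\label{pos}

\begin{theorem}\label{main}
For a signed monoid $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is equidivisible and conical.
\item $\mathcal S^M$ has the superamalgamation property whenever $\mathcal S$ satisfies \textup{(H1)}, one of \textup{(H2)} and \textup{(H2$'$)}, and, if $M$ has an odd element, \textup{(H3)}.
\item $\mathcal S^M$ has AP for every finitely axiomatizable class $\mathcal S$ satisfying \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\mathbf A,\mathbf B,\mathbf C\in\mathcal S^M$ be a triple to be amalgamated, and let $\mathbf F\in\mathcal S$ be a superamalgam of their reducts. Give $D=A\cup B$ the order induced by $\mathbf F$. We may assume that $D$ is nonempty.

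The actions on $A$ and $B$ agree on $C$. As in \cite{L1}, their union is an action on the poset $D$. Indeed, if $a\le b$ with $a\in A$ and $b\in B$, then $a\le c\le b$ for some $c\in C$, so $ma\le^m mc\le^m mb$. The case $b\le a$ is symmetrical, and the other requirements are checked within $A$ or within $B$.

By (H2), or by (H2$'$) and Lemma \ref{elem}, $\mathbf F$ has an extension $\mathbf E\in\mathcal S$ to which case (b) or (c) of Corollary \ref{signed} applies. The action extends from $D$ to $E$, or to $E^2$ if there are odd elements. This gives a superamalgam in $\mathcal S^M$.

(2) $\Rightarrow$ (3) is trivial. (3) $\Rightarrow$ (1) follows from Propositions \ref{nolat} and \ref{nocone} below, the first being applied to the class of lattices.
\end{proof}

\begin{theorem}\label{lat}
Let $\mathcal L$ be the class of lattices. For a signed monoid $M$ the following are equivalent.
\begin{enumerate}
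\item $M$ is equidivisible.
\item $\mathcal L^M$ has the superamalgamation property.
\item $\mathcal L^M$ has AP.
\end{enumerate}
If $M$ has no odd element, they are also equivalent to
\begin{enumerate}
\item[(4)] Every action of $M$ on a poset extends to its MacNeille completion.
\end{enumerate}
If $M$ is conical and has no element $<1$, then \textup{(1)--(3)} remain equivalent with Boolean algebras, or Heyting algebras, in place of lattices.
\end{theorem}

\begin{proof}
Given a triple in $\mathcal L^M$, let $D=A\cup B$ be ordered as in Theorem \ref{known}(1). Its MacNeille completion $E$ is a superamalgam of the lattice reducts, and $M$ acts on $D$ as in the previous proof. So case (a) of Corollary \ref{signed} gives (1) $\Rightarrow$ (2) and, when there is no odd element, (1) $\Rightarrow$ (4) $\Rightarrow$ (2). The implication (2) $\Rightarrow$ (3) is trivial, and (3) $\Rightarrow$ (1) is Proposition \ref{nolat}. The last statement follows from Theorems \ref{known}(2) and \ref{main} and Proposition \ref{nobool}.
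\end{proof}

We now add operations of other kinds. The defining formulae in the next proof are those of \cite[Lemma 3.1]{L1}; we only observe that they respect more axioms.

Suppose that each argument of an $n$-ary symbol $f$ is declared isotone, antitone or free. Write $\bar x\sqsubseteq_f\bar y$ if $x_i\le y_i$, $x_i\ge y_i$ or $x_i=y_i$ in these three cases, respectively. The declaration is the axiom that $\bar x\sqsubseteq_f\bar y$ implies $f(\bar x)\le f(\bar y)$.

\begin{proposition}\label{other}
If $\mathcal S$ satisfies \textup{(H1)} and \textup{(H2)}, then so does the class obtained by adding any of the following.
\begin{enumerate}[\upshape(a)]
\item An action of an equidivisible conical signed monoid, provided \textup{(H3)} holds if the monoid has an odd element.
\item Unary operations with no monotonicity requirement, subject to any inequalities $ux\le vx$ between words in these operations.
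\item Operations of any arities, with declared arguments, subject to any axioms $\tau(x_1,\dots,x_n)\le f(x_1,\dots,x_n)$ with $f$ a new symbol. Here $\tau$ is a term of the expanded language such that, over $\mathcal S$, the declarations alone imply $\tau(\bar x)\le\tau(\bar y)$ for $\bar x\sqsubseteq_f\bar y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\mathbf A,\mathbf B,\mathbf C,\mathbf F$ as in the proof of Theorem \ref{main}, and $\mathbf E$ from (H2). It suffices to extend the new operations to $E$, or to $E^2$ in (a). This gives (H1), and the special case $A=B=C=F$ gives (H2). Case (a) has been done. In case (b), let every new operation fix each element outside $A\cup B$.

In case (c), put
\[
f(\bar x)=\bigwedge\{\,f(\bar d)\mid \bar d\in A^n\cup B^n,\ \bar x\sqsubseteq_f\bar d\,\}.
\]
This operation satisfies its declaration. It extends the given ones, since any two $\sqsubseteq_f$-comparable tuples in $A^n$ and $B^n$ have a tuple in $C^n$ between them. For $\bar d$ as in the display, $\tau(\bar d)$ is therefore computed in $\mathbf A$ or in $\mathbf B$. So $\tau(\bar x)\le\tau(\bar d)\le f(\bar d)$, whence $\tau(\bar x)\le f(\bar x)$.
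\end{proof}

The three expansions can be performed in succession, and together they cover \cite[Theorem 4.1]{L1}, with its comparability conditions. In the notation used there, (A1e)--(A3) fall under (b), while (B5) and (C1)--(C3) fall under (c). The families of types (B1)--(B4) allowed there fall under (a): that theorem says that their monoids satisfy condition (3) of Theorem \ref{main}.

\section{Failure of amalgamation}\label{neg}

In the next proof, elements of a lattice are replaced by intervals of another lattice, somewhat as in Day's doubling construction \cite{D}.

\begin{proposition}\label{nolat}
If $M$ is not equidivisible, then lattices with an action of $M$ do not have AP. If $M$ is finite, there is a finite counterexample.
\end{proposition}

\begin{proof}
Fix an inequality $st\le uv$ with no refinement.

\emph{Step 1: some lattices with an action.} For $k\in M$, let $Q_k$ be the family of the sets $X\subseteq M$ such that $m\in X$ and $m\le^k n$ imply $n\in X$. Order $Q_k$ by inclusion on the part $\{m\mid km\text{ even}\}$ and by reverse inclusion on the part $\{m\mid km\text{ odd}\}$. Then $Q_k$ is a complete lattice: joins are unions on the first part and intersections on the second, and dually for meets. For $l\in M$ put
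\[
lX=\{\,m\mid ml\in X\,\}.
\]
This is a monoid action on $Q_k$, and $l$ is isotone or antitone according to its sign. If $l\le l'$, then $ml\le^k ml'$ when $km$ is even, and $ml'\le^k ml$ when $km$ is odd. So $lX\le l'X$, and we have an action of the signed monoid $M$. Even elements fix the two bounds of $Q_k$, and odd elements exchange them.

Let $W=Q_s\times Q_u$, with bounds $\bot$ and $\top$. Let $W_0$ be the set of those $(U,V)\in W$ such that
\begin{equation}\label{wzero}
m\in U\ \text{ and }\ sm\le un\quad\text{imply}\quad n\in V.
\end{equation}
In \eqref{wzero} the elements $sm$ and $un$ have the same sign, so $W_0$ is closed under all joins and meets, including the empty ones. It is closed under the action, since $sm\le un$ implies $sml\le unl$.

\emph{Step 2: the triple.} For $e=((U_1,V_1),(U_2,V_2))\in W^2$ put
\begin{align*}
X(e)&=\{\,k\mid sm\le k\text{ for some } m\in U_1\cap U_2\,\},\\
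Y(e)&=\{\,k\mid n\in V_1\cup V_2\text{ whenever } k\le un\,\}.
\end{align*}
Since comparable elements have the same sign, $X$ and $Y$ are isotone maps $W^2\to Q_1$. Hence so are $\alpha=X\wedge Y$ and $\beta=X\vee Y$. If a coordinate of $e$ lies in $W_0$, then $X(e)\subseteq Y(e)$. For such $e$ and for $Z\in Q_1$ we get
\begin{equation}\label{fibre}
X(e)\subseteq Z\subseteq Y(e)\quad\text{if and only if}\quad\alpha(e)\le Z\le\beta(e).
\end{equation}

Let $A$, $B$, $C$ consist of the pairs $(e,Z)$ for which the conditions in \eqref{fibre} hold and $e$ lies in $W\times W_0$, $W_0\times W$, $W_0\times W_0$, respectively. Give them the order of $W^2\times Q_1$. They are closed under the componentwise action, because multiplying inequalities on the right by $l$ gives $X(le)\subseteq lX(e)$ and $lY(e)\subseteq Y(le)$. In each of the three posets, a family $(e_i,Z_i)$ has the join
\[
\Bigl(e,\ \alpha(e)\vee\bigvee Z_i\Bigr),\qquad\text{where } e=\bigvee e_i,
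\]
and meets are given by the dual formula with $\beta$. So $\mathbf A$ and $\mathbf B$ are complete lattices with an action, and $C=A\cap B$ is closed under all their joins and meets.

Say that $(e,Z)$ \emph{lies over} $e$. The least and the greatest element over $e$ are $\lambda e=(e,\alpha(e))$ and $\mu e=(e,\beta(e))$. The map $\lambda$ preserves joins, and $\mu$ preserves meets.

\emph{Step 3: three elements of $W$.} Put
\begin{align*}
\xi&=(\{m\mid t\le^s m\},\ \{n\mid n\nleq^u v\}),\\
y&=(\{m\mid 1\le^s m\},\ \{n\mid nt\nleq^u v\}),\\
z&=(\{m\mid t\le^s mv\},\ \{n\mid n\nleq^u 1\}).
\end{align*}
If $m,n$ violated \eqref{wzero} for $y$, we would have $s\le sm\le un$ and $nt\le^u v$, so $n$ would be a refinement. If they violated it for $z$, we would have $sm\le un\le u$ and $t\le^s mv$, so $m$ would be a refinement. Hence $y,z\in W_0$.

The elements $y$ and $t\xi$ have the same second coordinate. The first coordinate of $y$ is included in that of $t\xi$, and both consist of even elements. Similarly, $v\xi$ and $z$ have the same first coordinate. The second coordinate of $v\xi$ is included in that of $z$, and both contain all the odd elements. Therefore
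\begin{equation}\label{yz}
y\le^s t\xi\qquad\text{and}\qquad v\xi\le^u z.
\end{equation}

Let $c=((y,y),Z)$ and $c'=((z,z),Z')$ belong to $C$. Then $s\in X(y,y)\subseteq Z$ and $u\notin Y(z,z)\supseteq Z'$. So $1\in sZ$ and $1\notin uZ'$. As $1$ is even,
\begin{equation}\label{bad}
sc\nleq uc'\quad\text{for all $c$ over $(y,y)$ and $c'$ over $(z,z)$.}
\end{equation}

\emph{Step 4: there is no amalgam.} We prove slightly more. Suppose that $\mathbf G$ is a lattice with an action, and that $A$ and $B$ have action-preserving order-embeddings into $G$ which agree on $C$. We omit these embeddings from the notation. Suppose also that, for $k\in\{s,u\}$ and $c,c'\in C$,
\begin{equation}\label{weak}
k(c\vee_{\mathbf G}c')=k(c\vee_{\mathbf C}c'),\qquad
k(c\wedge_{\mathbf G}c')=k(c\wedge_{\mathbf C}c').
\end{equation}
Any amalgam satisfies these assumptions. We derive a contradiction.

Say that $x\in G$ \emph{represents} $\eta\in W$ if $x$ is above $\lambda(\eta,\bot)$ and $\lambda(\bot,\eta)$, and below $\mu(\eta,\top)$ and $\mu(\top,\eta)$. We have $\lambda(\xi,\bot)\le\mu(\xi,\top)$ in $\mathbf A$, and
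\[
\lambda(\xi,\bot)\le_{\mathbf A}\lambda(\top,\bot)\le_{\mathbf B}\mu(\top,\xi).
\]
Together with the symmetrical inequalities, this shows that the element $x_0=\lambda(\xi,\bot)\vee_{\mathbf G}\lambda(\bot,\xi)$ represents $\xi$.

If $x$ represents $\eta$, then $lx$ represents $l\eta$. Indeed, $lx\ge l\lambda(\eta,\bot)$ for $l$ even, and $lx\ge l\mu(\eta,\top)$ for $l$ odd. In each case the right side lies over $(l\eta,\bot)$, so $lx\ge\lambda(l\eta,\bot)$. The other three inequalities are obtained in the same way.

Now let $x$ represent $\eta$, let $\zeta\in W_0$, and let $k\in\{s,u\}$. If $\zeta\le\eta$, then $x$ is above $\lambda(\zeta,\bot)$ and $\lambda(\bot,\zeta)$, whose join in $\mathbf C$ is $\lambda(\zeta,\zeta)$. By \eqref{weak}, and by the dual argument,
\[
\zeta\le\eta\ \text{ implies }\ k\lambda(\zeta,\zeta)\le^k kx,\qquad
\eta\le\zeta\ \text{ implies }\ kx\le^k k\mu(\zeta,\zeta).
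\]
Apply this with $(x,\eta,\zeta,k)$ equal to $(tx_0,t\xi,y,s)$ and to $(vx_0,v\xi,z,u)$, using \eqref{yz}. Whatever the signs of $s$ and $u$, we obtain $c$ over $(y,y)$ and $c'$ over $(z,z)$ such that
\[
sc\le stx_0\le uvx_0\le uc'.
\]
This contradicts \eqref{bad}.
\end{proof}

\begin{proposition}\label{nobool}
Suppose that $M$ is not equidivisible and that $mn\le1$ holds only for $m=n=1$. Then some triple of Boolean algebras with an action of $M$ has no amalgam, even among lattices with an action. The algebras can be taken finite if $M$ is finite.
\end{proposition}

\begin{proof}
Let $L$ be a complete lattice with an action, and write $\dn a=\{x\in L\mid x\le a\}$. On the power set $\mathcal P(L)$, let $1$ act as the identity and put
\[
m\cdot S=\dn\Bigl(m\bigvee S\Bigr)\qquad(m\ne1).
\]
This is a monoid action, because a product of nonidentity elements is not $1$. Each $m$ is isotone or antitone according to its sign. If $m<n$, then $n\ne1$ and $m\cdot S\subseteq n\cdot S$; for $m=1$ use $S\subseteq\dn\bigvee S$. Thus $M$ acts on $\mathcal P(L)$. The map $a\mapsto\dn a$ is an order-embedding which preserves meets and the action.

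Take $\mathbf A,\mathbf B,\mathbf C$ from the previous proof. For $a\in A$, let $\rho(a)$ be the least element of $C$ above $a$. Since $\rho$ is onto $C$, the map $\rho^{-1}\colon\mathcal P(C)\to\mathcal P(A)$ is a Boolean embedding. It sends $\dn c$, computed in $C$, to $\dn c$, computed in $A$. Moreover $\bigvee\rho^{-1}(S)=\bigvee S$, since $S\subseteq\rho^{-1}(S)$ and $a\le\rho(a)$. Hence $\rho^{-1}$ preserves the action. Embed $\mathcal P(C)$ into $\mathcal P(B)$ in the same way.

Let $\mathbf G$ be an amalgam of this triple. Through $a\mapsto\dn a$ we get action-preserving order-embeddings of $A$ and $B$ into $G$, which agree on $C$ and preserve binary meets. By Example \ref{exs}(a), $s\ne1$ and $u\ne1$. For $k\ne1$ we have $k\cdot(\dn c\cup\dn c')=k\cdot\dn(c\vee c')$, so \eqref{weak} holds. Step 4 of the previous proof shows that this is impossible.
\end{proof}

\begin{proposition}\label{nocone}
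If $M$ is not conical, then $\mathcal S^M$ fails to have AP for some finitely axiomatizable class $\mathcal S$ satisfying \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\end{proposition}

\begin{proof}
By duality, assume that $1\le uv$, while $1\nleq u$ or $1\nleq v$. For a set $I$, let $P(I)$ consist of mutually incomparable copies $M\times\{i\}$ of the poset $M$, for $i\in I$, and of new bounds $\bot,\top$. Let $M$ act by $k(m,i)=(km,i)$, with even elements fixing the bounds and odd elements exchanging them. Put
\[
C=P(\{a,b\}),\qquad A=P(\{a,b,p\}),\qquad B=P(\{a,b,q\}).
\]
Introduce constants for $\bot$, $\top$, $a_m=(m,a)$ and $b_m=(m,b)$, where $m\in\{1,u,v\}$. Introduce also unary predicates $R_1,R_2$. Let $R_1=\{(1,p)\}$ in $\mathbf A$ and $R_2=\{(1,q)\}$ in $\mathbf B$, the other interpretations being empty.

Let $\mathcal S$ be the class of posets with such constants and predicates in which $\bot,\top$ are the bounds, the constants are ordered exactly as in $C$, and the following hold for $m\in\{1,u,v\}$.
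\begin{enumerate}[(i)]
\item The only common upper bound of $a_m$ and $b_m$ is $\top$.
\item Each common lower bound of $a_m$ and $b_m$ is below $a_1$ and $b_1$, and it equals $\bot$ if $1\nleq m$.
\item If $R_1$ and $R_2$ are both nonempty, then $a_1$ and $b_1$ have a common lower bound other than $\bot$.
\end{enumerate}
The class is closed under squares. It is closed under MacNeille completions, with the predicates unchanged, since each new element is both a join and a meet of old ones.

To prove (H1), take the superamalgam of Theorem \ref{known}(1). It satisfies (i) and (ii), as these only compare one element with constants. Adjoin a new atom, lying below exactly those old elements which are above $a_1$ or above $b_1$. This secures (iii). The atom is not above any $a_m$, and it is below $a_m$ only if $1\le m$, so (i) and (ii) still hold.

Clearly $\mathbf A,\mathbf B,\mathbf C\in\mathcal S^M$. In an amalgam, (iii) gives $x\ne\bot$ below $a_1$ and $b_1$. Note that $u$ and $v$ have the same sign. If they are odd, then $vx=\top$ by (i), so $uvx=\bot$. If they are even, then $vx$ is below $a_v$ and $b_v$. By (ii) it is below $a_1$ and $b_1$, so $uvx$ is below $a_u$ and $b_u$. By (ii) again, $vx=\bot$ or $uvx=\bot$. In all cases $uvx=\bot$, contrary to $x\le uvx$.
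\end{proof}

We return to the laws in Lipparini's problem. If no monotonicity is required, all of them preserve superamalgamation, by Proposition \ref{other}(b). For isotone operations the answer is as follows. Call a set of axioms \emph{safe} if its monoid satisfies the conditions of Theorem \ref{main}. A \emph{closure operation} is an isotone $K$ with $x\le Kx=KKx$.

\begin{corollary}\label{problem}
Let $K,H$ be isotone, and let $\mathcal V$ be the class of lattices, of Boolean algebras or of Heyting algebras.
\begin{enumerate}
\item Let $n>m\ge1$. Each of the axioms
\[
K^nx=K^mx,\qquad K^nx\le K^mx,\qquad K^mx\le K^nx
\]
is safe if $m=1$. If $m\ge2$, the corresponding expansion of $\mathcal V$ does not have AP.
\item For $n\ge2$, the axiom $K^nx=x$ is not safe, but the corresponding expansion of $\mathcal V$ has the superamalgamation property.
\item The expansion of $\mathcal V$ by $K,H$ with $KHx=HKx$ does not have AP. The same is true for two commuting closure operations, with a finite counterexample.
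\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $m=1$, the first monoid is a cyclic group with a new identity adjoined. So Examples \ref{exs}(b),(c) and duality apply.

For $m\ge2$, in all three monoids each of $1$ and $K$ is represented by just one word and is comparable with no other element. In the first two monoids, a refinement of $K\cdot K^{n-1}\le K\cdot K^{m-1}$ must therefore be $w=1$, which gives $K^{n-1}\le K^{m-1}$. This is false: in the first monoid $1,K,\dots,K^{n-1}$ are distinct and the order is equality, and in the second the word $K^{n-1}$ is too short to be rewritten. The third monoid is dual to the second, so it is not equidivisible either. Now apply Proposition \ref{nobool}.

(2) The monoid is a nontrivial group, hence not conical. In a member of $\mathcal V$, the operation $K$ is an order-automorphism, hence an automorphism. Let $\mathbf F$ be a superamalgam of the reducts of $\mathbf A$ and $\mathbf B$. Then $d\mapsto(d,Kd,\dots,K^{n-1}d)$ embeds both into $\mathbf F^n$, with $K$ the cyclic shift. The first coordinate shows that this is a superamalgam.

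(3) The monoids are $\mathbb N^2$, ordered by equality, and the power set of $\{K,H\}$ under union, ordered by inclusion. A refinement of $K\cdot H\le H\cdot K$ would satisfy $wH\le K$ or $Kw\le H$, and both are impossible. Apply Proposition \ref{nobool}.
\end{proof}

\section{Further remarks}\label{fur}

\begin{remark}
(a) The alternative (H2$'$) gives new cases even for one isotone operation. The modal algebras of the provability logic GL form a variety with the superamalgamation property \cite{GM}, so Theorem \ref{main} applies to them. They do not satisfy (H2). Indeed, by compactness one of them contains nonzero elements $a_n$ with $a_n\le\Diamond a_{n+1}$ for all $n$. A join $x$ of these elements would satisfy $x\le\Diamond x$, and L\"ob's axiom would give $x=0$.

(b) One cannot drop both (H2) and (H2$'$). Consider posets with predicates $R_1,R_2$ and eight distinct constants, whose only strict comparabilities are $a_i<b_j$ and $p_i<q_j$, for $i,j\in\{1,2\}$. Require that no element lies above both $p_i$ and below both $q_j$. If $R_1$ and $R_2$ are nonempty, require an element above both $a_i$ and below both $b_j$. This class satisfies (H1), by adjoining one element as in Proposition \ref{nocone}.

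Let $C$ consist of the constants, with $Ka_i=Kp_i=p_i$ and $Kb_j=Kq_j=q_j$. Obtain $\mathbf A$ and $\mathbf B$ by adding an isolated fixed point of $K$ in $R_1$ and in $R_2$, respectively. There is no amalgam with $K$ isotone, since $K$ would send the required element to a forbidden one.
\end{remark}

\begin{example}
Hypothesis (H3) cannot be omitted from Theorem \ref{main}(2). Let $H$ be antitone and $K$ isotone, with
\[
H^3=H,\qquad K^2=K,\qquad HK=KH,\qquad H^2K=K.
\]
The monoid is the product of $\mathbb Z_2$ and a two-element semilattice, with a new identity adjoined. It is conical. It is equidivisible, since the semilattice is, and in $\mathbb Z_2$ a single $w$ satisfies both alternatives of (E). Let $\mathcal S$ be the class of Boolean algebras with a constant naming an atom. Its members are the products $\mathbf 2\times\mathbf R$ with $\mathbf R$ Boolean, so (H1) and (H2) hold.

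Let $R$ be the four-element Boolean algebra and $\xi$ one of its atoms. On $R^2$, let $\nu$ exchange $0$ and $1$ and fix the atoms, in each coordinate. On $(R\times2)\cup(2\times R)$, let $\kappa(r_1,r_2)$ be $r_1$ if $r_1\in2$, and $r_2$ otherwise. Then $\kappa$ is isotone on each of the two parts, and $\kappa\nu=1-\kappa$.

Let $A,B,C$ be the products of $2^3$ with $R\times2$, $2\times R$, $2\times2$, respectively, and name the atom $(0,0,1,0)$. Define
\begin{align*}
H(1,0,i,r)&=(1,0,0,\nu r),& K(1,0,i,r)&=(0,1,\kappa r,0),\\
H(0,1,i,r)&=(0,1,1-i,0),& K(0,1,i,r)&=(0,1,i,0).
\end{align*}
On the elements $(0,0,i,r)$, let $H$ take the top value and $K$ the bottom value. Do the opposite on the elements $(1,1,i,r)$. All the axioms hold.

Write $[r_1,r_2]$ for $(1,0,0,(r_1,r_2))$. In an amalgam, distributivity gives
\[
[\xi,0]\vee[0,\xi]=[\xi,1]\wedge[1,\xi].
\]
Call this element $x$. Antitony yields $Hx=x$, so $H$ fixes $Kx$. But $Kx$ lies between $(0,1,0,0)$ and $(0,1,1,0)$, which differ by an atom. So $Kx$ is one of these two elements, and $H$ fixes neither.
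\end{example}

\begin{remark}\label{misc}
(a) For isotone operations, the obstruction in Proposition \ref{nolat} needs both joins and meets. If $M$ has no odd element, join semilattices with an action of $M$ always have the superamalgamation property. Indeed, take $D=A\cup B$ as in Theorem \ref{known}(1). Order the up-sets of $D$ by reverse inclusion, and let $m$ send an up-set to the up-set generated by its image. The map sending $d$ to its principal up-set is an order-embedding which preserves the action and all existing joins.

(b) Let $u$ be an even word and $v$ an odd word. In a bounded poset, $ux\le vx$ holds for all $x$ if and only if $u\top\le v\top$. Likewise, $vx\le ux$ holds for all $x$ if and only if $v\bot\le u\bot$. If the bounds are named by constants, these conditions pass to all extensions. For such classes they can thus be added freely in our positive results.
\end{remark}

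Three questions remain open. For operations of arity greater than one, Proposition \ref{other}(c) is only a sufficient condition, and we do not know an exact one. We have not characterized the monoids with odd elements which preserve superamalgamation in the absence of (H3). Finally, over the particular classes of Boolean and Heyting algebras, Theorem \ref{lat} gives an exact criterion only for conical monoids with no element below $1$.

\end{document}
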